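# Properly maximal claims are dense, without randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Berkaoui proved that, under proportional transaction costs in finite discrete time, every maximal claim is a limit of properly maximal claims of a randomized enlargement of the market. They left open whether randomization is needed. We show that it is not, and extend the density theorem to convex transaction costs and to continuous time. The approximating claims fall short of the given claim by at most a uniform ε. In the original model we prove more: a maximal claim equals a properly maximal claim outside an event of arbitrarily small probability, and the latter can be obtained by stopping a hedge. We also prove norm density in $L^p$ for $1\le p<\infty$ and show that it fails for $p=\infty$.

## 1. Introduction

### 1.1. Setting

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space with $\mathcal F=\mathcal F_T$. Unless stated otherwise, $L^p$ consists of $\mathbb R^d$-valued variables, and $L^0$ carries the topology of convergence in probability. Inequalities, minima and strict positivity of random vectors are coordinatewise and almost sure. We write $\mathbf 1=(1,\dots,1)$ and $|x|=\max_i|x^i|$.

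A **market** is a family of closed convex sets $\mathcal K_t\subset L^0(\mathcal F_t)$, $0\le t\le T$, each containing $0$, such that:

- $1_Fx+1_{F^c}y\in\mathcal K_t$ whenever $x,y\in\mathcal K_t$ and $F\in\mathcal F_t$;
- $\mathcal K_T-L^0_+\subset\mathcal K_T$.

The elements of $\mathcal K_t$ are the trades available at time $t$.

The market is **conical** if each $\mathcal K_t$ is a cone. Then $\mathcal K_t$ is stable under multiplication by nonnegative $\mathcal F_t$-measurable scalars.

It is **polyhedral** if each $\mathcal K_t$ consists of the combinations, with such scalars as coefficients, of finitely many $\mathcal F_t$-measurable vectors. Equivalently, $\mathcal K_t$ is the set of $\mathcal F_t$-measurable selections of the polyhedral cone $K_t(\omega)$ generated by these vectors. Every bid–ask model is polyhedral.

A **strategy** is an element $\xi\in\mathcal K_0\times\dots\times\mathcal K_T$. It is a **hedge** of the claim $\sum_t\xi_t$, and it is **null** if this sum is zero. The set of attainable claims is
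$$\mathcal A=\mathcal K_0+\dots+\mathcal K_T .$$
A claim $X\in\mathcal A$ is **maximal** if $(\mathcal A-X)\cap L^0_+=\{0\}$. Following [JB], it is **properly maximal** if
$$\overline{\operatorname{cone}(\mathcal A-X)}\cap L^0_+=\{0\}.$$

A strictly positive $\mathbb R^d$-valued martingale $Z$ **supports** a strategy $\eta$ if
$$Z_t\cdot(x-\eta_t)\le0\qquad\text{for all $t$ and all }x\in\mathcal K_t .$$
In a conical market, this means that $Z$ is a consistent price process ($Z_t\cdot x\le0$ for $x\in\mathcal K_t$) and that $Z_t\cdot\eta_t=0$ for all $t$.

For conical markets we sometimes use the condition

**(N)** The null strategies form a vector space.

### 1.2. Previous results

Jacka and Berkaoui [JB] work in an arbitrage-free polyhedral market whose only null strategy is zero (their Assumption 2.8). Thus (N) holds and $\mathcal A$ is closed. They show that a claim is properly maximal exactly when some consistent price process prices it at zero, and that a maximal claim need not have this property. Their main result is the following.

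> **[JB, Theorem 4.11 and Section 5].** Enlarge the market by an independent randomization at each date $1,\dots,T$. Every maximal claim is an almost sure limit of properly maximal claims of the enlarged market.

The convergence holds in $L^p$ if a particular hedge of the claim, their "special decomposition", has all its trades in $L^p$ [JB, Remark 4.12].

In the original market they obtain only a conditional result [JB, Theorem 6.1]. It assumes a sequence of events that they are "unable to construct" in general. They also explain that their method does not extend to continuous time. I know of no later result that removes either restriction.

The general density theorems do not cover the problem:

- The theorem of Arrow, Barankin and Blackwell [ABB] extends to compact convex sets in locally convex spaces; see Daniilidis, De Bernardi and Miglierina [DDM] for the history. Those authors also show that norm density can fail for a weakly compact convex subset of $\ell^2$ with its usual order.
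- The closest result in $L^0$ is due to Kardaras [K, Theorem 3.1]. It concerns convex sets of nonnegative scalar variables that are bounded in probability, contain the maximal points of their closure, and contain a strictly positive element. For these sets, the points supported by an equivalent σ-finite measure are dense in the maximal points. Our set $\mathcal A$ is neither bounded nor bounded below, and a consistent price process requires an integrable supporting density.

### 1.3. New results

**Theorem 1 (density without randomization).** *Consider any market in which $\mathcal A$ is closed and has a maximal element.*

**(a)** *For every $\theta\in\mathcal A$ and $\varepsilon>0$ there is a properly maximal $X\in\mathcal A$ with $X\ge\theta-\varepsilon\mathbf 1$, all of whose hedges are supported by one strictly positive martingale.*

**(b)** *If $\theta$ is maximal, there are such claims $X_n\ge\theta-\frac1n\mathbf 1$ with $X_n\to\theta$ almost surely.*

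This settles the question left open in [JB]. It also covers nonlinear transaction costs, where $\mathcal A$ is closed under the robust no scalable arbitrage condition of Pennanen and Penner [PP].

In a conical market, a maximal element exists exactly when $\mathcal A\cap L^0_+=\{0\}$. If $\mathcal A$ is not closed, its closure is again the attainable set of a conical market (Lemma 8), so our results apply to the closure, as in [JB].

**Theorem 2 (stronger approximation).** *Consider a conical market in which $\mathcal A$ is closed. Let $\theta$ be maximal and let $\varepsilon>0$.*

**(a)** *If the market is polyhedral, there is a properly maximal $X$ with*
$$P(X\ne\theta)<\varepsilon\qquad\text{and}\qquad X\ge\theta-\varepsilon\mathbf 1 .$$

**(b)** *If the market is polyhedral and satisfies (N), there are a hedge $\xi$ of $\theta$ and a stopping time $\tau$, with values in $\{0,\dots,T,\infty\}$, such that $P(\tau<\infty)<\varepsilon$ and $\sum_{t<\tau}\xi_t$ is properly maximal.*

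**(c)** *If $\theta\in L^p$ with $1\le p<\infty$, there is a bounded properly maximal $X$ with $\|X-\theta\|_p<\varepsilon$. If the market is polyhedral, one can also require $P(X\ne\theta)<\varepsilon$.*

All three parts hold under the assumptions of [JB]. Part (c) requires no integrability of any hedge. Section 7 shows that (a) fails for general cones, that the hedge in (b) cannot be prescribed, and that (c) fails for $p=\infty$.

The third theorem applies to models that have a superhedging duality. Let $S(\omega)\supset\mathbb R^d_+$ be a random closed convex cone, and write $X\succeq Y$ if $X-Y\in S$ almost surely. Let $\mathcal D\subset L^1$ be a norm-closed convex cone containing a strictly positive element. Assume that $W\cdot X\ge0$ whenever $W\in\mathcal D$ and $X\succeq0$. Put
$$\mathcal A(\mathcal D)=\{X\in L^0:\ X\succeq-a\mathbf 1\text{ for some }a\in\mathbb R,\ \ E[W\cdot X]\le0\text{ for all }W\in\mathcal D\}.$$
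Maximality still refers to the coordinatewise order.

**Theorem 3 (models with a superhedging duality).** *For every $\theta\in\mathcal A(\mathcal D)$ there are $X_n\in\mathcal A(\mathcal D)$ and strictly positive $Z_n\in\mathcal D$ with*
$$X_n\succeq\theta-\tfrac1n\mathbf 1,\qquad E[Z_n\cdot X_n]=0 .$$
*If $\theta$ is maximal in $\mathcal A(\mathcal D)$, they can be chosen so that $X_n\to\theta$ almost surely.*

Section 6 applies this to the continuous-time model of Campi and Schachermayer [CS]. There proper maximality is understood in its pricing form: the claim is priced at zero by a consistent price process.

**Method.** Kardaras [K] obtains strictly positive prices by maximizing a utility with infinite slope at zero. We use a function with infinite slope on the dual side. The dual problem need not have a solution in $L^1$, but the Brøndsted–Rockafellar theorem provides one after a uniformly small perturbation of the claim. This yields both true martingales and the uniform lower bound. Theorem 2(a) and (b) need a second ingredient, Lemma 10, which transfers supporting prices from nearby claims to a hedge of $\theta$ itself.

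## 2. Strictly positive supporting prices

We use the following form of the Brøndsted–Rockafellar theorem [BR]. If $J$ is a proper, lower semicontinuous convex function on a Banach space and is bounded below, then for every $\delta>0$ it has, at some point, a subgradient of norm at most $\delta$.

**Lemma 4.** *Let $\sigma:L^1(\mathbb R^m)\to[0,\infty]$ be sublinear and lower semicontinuous. Suppose that $\operatorname{dom}\sigma=\{\sigma<\infty\}$ lies in $L^1(\mathbb R^m_+)$ and contains a strictly positive element. For every $\varepsilon>0$ there are $Y\in L^0(\mathbb R^m)$ with $Y\ge-\varepsilon\mathbf 1$ and a strictly positive $Z\in\operatorname{dom}\sigma$ such that*
$$E[W\cdot Y]\le\sigma(W)\quad\text{for all }W\in\operatorname{dom}\sigma,\qquad E[Z\cdot Y]=\sigma(Z).$$

*Proof.* Give $L^1(\mathbb R^m)$ the norm $E\sum_i|W^i|$ and let $\delta=\varepsilon/2$. Define
$$J(W)=\sigma(W)+E\sum_{i=1}^m\big(\delta W^i-2\sqrt{W^i}\big)$$
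for $W\ge0$, and $J(W)=\infty$ otherwise. The second term is convex and at least $-m/\delta$. It is continuous on the positive cone, because $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$. Hence there are $Z\in\operatorname{dom}\sigma$ and $h\in L^\infty(\mathbb R^m)$ with $|h|\le\delta$ such that $Z$ minimizes $W\mapsto J(W)-E[h\cdot W]$.

Let $W\in\operatorname{dom}\sigma$ and $r>0$. Compare $Z$ with $Z+rW$ and use $\sigma(Z+rW)\le\sigma(Z)+r\sigma(W)$. This gives
$$E\sum_i\frac{2\big(\sqrt{Z^i+rW^i}-\sqrt{Z^i}\big)}{r}\le\sigma(W)+E[(\delta\mathbf 1-h)\cdot W]<\infty. \tag{1}$$
The quotients are nonnegative. As $r\downarrow0$ they increase to $W^i/\sqrt{Z^i}$ on $\{Z^i>0\}$, and to $\infty$ on $\{Z^i=0<W^i\}$. Taking $W$ strictly positive shows that $Z$ is strictly positive. Put
$$Y^i=(Z^i)^{-1/2}-\delta+h^i\ \ge\ -\varepsilon .$$
Monotone convergence in (1) gives $E[W\cdot Y]\le\sigma(W)$.

Finally, the function
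$$r\mapsto J(rZ)-rE[h\cdot Z]=r\big(\sigma(Z)+E[(\delta\mathbf 1-h)\cdot Z]\big)-2\sqrt r\,E\sum_i\sqrt{Z^i}$$
on $(0,\infty)$ is minimal at $r=1$. Its derivative vanishes there, which says that $E[Z\cdot Y]=\sigma(Z)$. ∎

**Proposition 5.** *Let $\mathcal C\subset L^0$ be closed and convex, with $\mathcal C-L^0_+\subset\mathcal C$, and suppose that it has a maximal element. For every $\theta\in\mathcal C$ and $\varepsilon>0$ there are $X\in\mathcal C$ with $X\ge\theta-\varepsilon\mathbf 1$ and a strictly positive $Z\in L^1$ such that*
$$E[Z\cdot U]\le0\qquad\text{whenever }U\in L^\infty\text{ and }X+U\in\mathcal C. \tag{2}$$

*Proof.* Let $\mathcal B=(\mathcal C-\theta)\cap L^\infty$, and put $\sigma(W)=\sup_{U\in\mathcal B}E[W\cdot U]$ for $W\in L^1$. Then $\sigma$ is sublinear and lower semicontinuous. Since $-L^\infty_+\subset\mathcal B$, we have $\sigma\ge0$ and $\operatorname{dom}\sigma\subset L^1_+$.

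The intersection of $\mathcal B$ with a closed ball of $L^\infty$ is convex and closed in $L^2$. It is therefore weakly closed in $L^2$, and hence weak-star closed in $L^\infty$. By the Krein–Šmulian theorem, $\mathcal B$ is weak-star closed. Separation gives
$$\mathcal B=\{U\in L^\infty:E[W\cdot U]\le\sigma(W)\text{ for all }W\in\operatorname{dom}\sigma\}. \tag{3}$$

We find a strictly positive element of $\operatorname{dom}\sigma$ by exhaustion, as in Yan [Y]. Choose $W_k\in\operatorname{dom}\sigma$ along which $\sum_iP(W_k^i>0)$ tends to its supremum over $\operatorname{dom}\sigma$. Then
$$\widehat W=\sum_{k\ge1}\frac{2^{-k}W_k}{1+\|W_k\|_1+\sigma(W_k)}$$
lies in $\operatorname{dom}\sigma$ and attains the supremum. Fix $i$ and put $F=\{\widehat W^i=0\}$. Every $W\in\operatorname{dom}\sigma$ has $W^i=0$ on $F$, since otherwise $\widehat W+W$ would exceed the supremum. By (3), $\theta+r1_Fe_i\in\mathcal C$ for all $r>0$, where $e_i$ is the $i$th basis vector. If $\theta'$ is a maximal element of $\mathcal C$, then
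$$\theta'+1_Fe_i=\lim_{r\to\infty}\Big[\big(1-\tfrac1r\big)\theta'+\tfrac1r(\theta+r1_Fe_i)\Big]\in\mathcal C .$$
Thus $P(F)=0$, and $\widehat W$ is strictly positive.

Take $Y$ and $Z$ from Lemma 4. By (3), $Y\wedge k\mathbf 1\in\mathcal B$ for every $k$. Hence $X=\theta+Y$ belongs to $\mathcal C$.

If $U\in L^\infty$ and $X+U\in\mathcal C$, then $(Y+U)\wedge k\mathbf 1\in\mathcal B$. Monotone convergence gives
$$E[Z\cdot(Y+U)]\le\sigma(Z)=E[Z\cdot Y]<\infty,$$
which proves (2). ∎

The next lemma is a standard use of maximality; compare [DS] and [K, Section 1].

**Lemma 6.** *Let $\mathcal B\subset L^\infty$ be convex and closed under uniformly bounded almost sure convergence, with $\mathcal B\cap L^\infty_+=\{0\}$. Suppose that $f_n\ge0$, $\varepsilon_n\to0$ and $(f_n\wedge\mathbf 1)-\varepsilon_n\mathbf 1\in\mathcal B$. Then $f_n\to0$ in probability.*

*Proof.* Every subsequence of $f_n\wedge\mathbf 1$ has a further subsequence converging weakly in $L^2$ to some $g\ge0$. By Mazur's theorem, $g$ is an almost sure limit of convex combinations of the uniformly bounded variables $(f_n\wedge\mathbf 1)-\varepsilon_n\mathbf 1$. So $g\in\mathcal B$, and $g=0$. It follows that $E[\mathbf 1\cdot(f_n\wedge\mathbf 1)]\to0$. ∎

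## 3. Auxiliary facts about markets

The arguments in this section adapt those of Schachermayer [S], Kabanov, Rásonyi and Stricker [KRS], and Jacka, Berkaoui and Warren [JBW]. We prove the precise forms that we need. We use two standard facts, for a sub-σ-field $\mathcal G$.

**(F1)** An almost surely bounded sequence in $L^0(\mathcal G)$ converges almost surely along some strictly increasing sequence of $\mathcal G$-measurable random indices ([KS]; [S, Lemma A.2]). We call this a $\mathcal G$-subsequence. Likewise, a sequence of real $\mathcal G$-measurable variables tends to its lower limit along one $\mathcal G$-subsequence, and to its upper limit along another.

**(F2)** A closed linear subspace of $L^0(\mathcal G)$ that is stable under multiplication by $\mathcal G$-measurable scalars equals $\Pi L^0(\mathcal G)$, for a $\mathcal G$-measurable random orthogonal projection $\Pi$ of $\mathbb R^d$ [S, Lemma A.4].

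Put $\mathcal A_s=\mathcal K_s+\dots+\mathcal K_T$. A strategy on $[s,T]$ is an element of $\mathcal K_s\times\dots\times\mathcal K_T$. Each $\mathcal K_t$ is stable under pasting along countable $\mathcal F_t$-partitions. Therefore an $\mathcal F_s$-subsequence of strategies on $[s,T]$ again consists of such strategies.

In a conical market satisfying (N), subtracting a null strategy from a strategy gives another hedge of the same claim.

**Lemma 7.** *In a conical market satisfying (N), the following hold for every $s$.*

**(a)** *If $\eta^n$ are strategies on $[s,T]$ with $\sup_n|\sum_{t\ge s}\eta^n_t|<\infty$ almost surely, there are null strategies $\nu^n$ on $[s,T]$ such that $\sup_n|\eta^n_t-\nu^n_t|<\infty$ almost surely for all $t\ge s$.*

**(b)** *$\mathcal A_s$ is closed.*

*Proof.* Both statements are clear for $s=T$. Assume them for $s+1$.

The closed set $\mathcal L=\mathcal K_s\cap(-\mathcal A_{s+1})$ consists of the first components of null strategies on $[s,T]$. By (N) it is a vector space. It is stable under nonnegative $\mathcal F_s$-measurable scalars, hence under all $\mathcal F_s$-measurable scalars. Let $\Pi$ be its projection from (F2). After subtracting null strategies, we may assume that $\Pi\eta^n_s=0$.

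Let $F=\{\sup_n|\eta^n_s|=\infty\}$. Along a suitable $\mathcal F_s$-subsequence, $|\eta^n_s|\to\infty$ on $F$ and
$$\frac{1_F\,\eta^n_s}{1+|\eta^n_s|}\to x,\qquad |x|=1_F .$$
Along it, the sums of the strategies $1_F\eta^n/(1+|\eta^n_s|)$ tend to zero. Since $\mathcal K_s$ and $\mathcal A_{s+1}$ are closed, $x\in\mathcal L$. Hence $x=\Pi x=0$ and $P(F)=0$. The sums $\sum_{t>s}\eta^n_t$ of the full sequence are therefore almost surely bounded, and the induction hypothesis gives (a).

For (b), suppose that $\sum_{t\ge s}\eta^n_t\to\theta$ almost surely. By (a) and (F1), we may assume that $\eta^n_s\to x\in\mathcal K_s$. Then $\theta-x\in\mathcal A_{s+1}$ by closedness. ∎

**Lemma 8.** *For every conical market there is a conical market satisfying (N) whose attainable set is $\overline{\mathcal A}$. It can be chosen polyhedral if the original market is polyhedral.*

*Proof.* Let $\mathcal L_t$ consist of those $x\in L^0(\mathcal F_t)$ for which $\lambda x\in\overline{\mathcal A}$ for every real $\mathcal F_t$-measurable $\lambda$. By (F2), $\mathcal L_t=\Pi_tL^0(\mathcal F_t)$ for a random projection $\Pi_t$.

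The cones $\widetilde{\mathcal K}_t=\overline{\mathcal K_t+\mathcal L_t}$ form a conical market. In the polyhedral case they are obtained by adding the generators $\pm\Pi_te_i$. Clearly
$$\mathcal A\subset\sum_t\widetilde{\mathcal K}_t\subset\overline{\mathcal A}.$$

Let $\nu$ be a null strategy of the new market. If $\lambda$ is $\mathcal F_t$-measurable and $0\le\lambda\le k$ for a constant $k$, then $\lambda\nu_t\in\overline{\mathcal A}$ and
$$-\lambda\nu_t=(k-\lambda)\nu_t+k\sum_{s\ne t}\nu_s\in\overline{\mathcal A}.$$
Splitting a general $\lambda$ into positive and negative parts and truncating, we obtain $\nu_t\in\mathcal L_t$. Thus $-\nu$ is also a strategy, and (N) holds. By Lemma 7 the new attainable set is closed, so it equals $\overline{\mathcal A}$. ∎

**Lemma 9.** *In any market, a claim with a supported hedge is properly maximal.*

*Proof.* Let $Z$ support a hedge of $X$. The sets $\mathcal H_t=\{x\in L^0(\mathcal F_t):Z_t\cdot x\le0\}$ form a conical market, and
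$$\operatorname{cone}(\mathcal A-X)\subset\mathcal H:=\mathcal H_0+\dots+\mathcal H_T .$$
It suffices to show that $\mathcal H$ is closed and that $\mathcal H\cap L^0_+=\{0\}$.

Let $x_t\in\mathcal H_t$, put $V_t=x_0+\dots+x_t$, and suppose that $V_T\ge0$. We have
$$Z_{t+1}\cdot V_t\ge Z_{t+1}\cdot V_{t+1},\qquad E[Z_{t+1}\cdot V_t\mid\mathcal F_t]=Z_t\cdot V_t,$$
where the conditional expectation is taken on each event $\{|V_t|\le k\}$. Backward induction gives $Z_t\cdot V_t\ge0$ for all $t$. In particular, $Z_0\cdot V_0=0$.

If $Z_t\cdot V_t=0$, the nonnegative variable $Z_{t+1}\cdot V_t$ has conditional mean zero and so vanishes. Then
$$0\le Z_{t+1}\cdot V_{t+1}=Z_{t+1}\cdot x_{t+1}\le0 .$$
By forward induction, $Z_t\cdot x_t=0$ for all $t$ and $Z_T\cdot V_T=0$.

The last equality gives $V_T=0$, so $\mathcal H\cap L^0_+=\{0\}$. The equalities $Z_t\cdot x_t=0$, applied to null strategies, show that $(\mathcal H_t)$ satisfies (N). By Lemma 7, $\mathcal H$ is closed. ∎

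## 4. Proof of Theorem 1

**(a)** Apply Proposition 5 with $\mathcal C=\mathcal A$ to obtain $X$ and $Z$. The martingale $Z_t=E[Z\mid\mathcal F_t]$ is strictly positive.

Let $\eta$ be any hedge of $X$. For $x\in\mathcal K_t$ and $k\ge1$, put
$$F=\{Z_t\cdot(x-\eta_t)>0,\ |x-\eta_t|\le k\},\qquad U=1_F(x-\eta_t).$$
Replacing $\eta_t$ by $x$ on $F$ shows that $X+U\in\mathcal A$. By (2), $E[Z_t\cdot U]=E[Z\cdot U]\le0$, so $P(F)=0$. Since $k$ is arbitrary, $(Z_t)$ supports $\eta$. By Lemma 9, $X$ is properly maximal.

**(b)** Take $X_n$ from (a) with $\varepsilon=1/n$, and put $f_n=X_n-\theta+\frac1n\mathbf 1\ge0$. The set $\mathcal B=(\mathcal A-\theta)\cap L^\infty$ contains $(f_n\wedge\mathbf 1)-\frac1n\mathbf 1$, because $\mathcal A-L^0_+\subset\mathcal A$. Since $\theta$ is maximal, Lemma 6 applies and gives $X_n\to\theta$ in probability. Passing to an almost surely convergent subsequence preserves the lower bounds. ∎

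## 5. Proof of Theorem 2

The only property of a polyhedral cone $K\subset\mathbb R^d$ that we need is
$$x_n\in K,\quad x_n\to x\qquad\Longrightarrow\qquad 2x_n-x\in K\ \text{ for all large }n. \tag{4}$$
To see this, describe $K$ by finitely many inequalities $a\cdot y\le0$. If $a\cdot x=0$, then $a\cdot(2x_n-x)\le0$ for every $n$. If $a\cdot x<0$, the same holds for large $n$ by convergence.

**Lemma 10.** *Consider a polyhedral market satisfying (N). Let $\eta^n$ be strategies with $\sum_t\eta^n_t\to\theta$ almost surely, and let $\delta>0$. There are hedges $\xi^n$ of $\theta$ such that*
$$P\big(|\eta^n_t-\xi^n_t|\le\delta\ \text{ and }\ 2\eta^n_t-\xi^n_t\in K_t\ \text{ for all }t\big)\to1 .$$

*Proof.* For strategies $\eta,\xi$ on $[s,T]$, define the event
$$\Gamma_s(\eta,\xi)=\bigcap_{t\ge s}\{|\eta_t-\xi_t|\le\delta,\ 2\eta_t-\xi_t\in K_t\}.$$
For $\vartheta\in\mathcal A_s$, put
$$q_s(\eta,\vartheta)=\operatorname*{ess\,sup}_{\xi}\ P(\Gamma_s(\eta,\xi)\mid\mathcal F_s),$$
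where $\xi$ ranges over the hedges of $\vartheta$ on $[s,T]$. This quantity has three properties.

1. The essential supremum is an increasing limit along a sequence of hedges. Indeed, two hedges of $\vartheta$ can be pasted along any event in $\mathcal F_s$, so the family is directed upwards.
2. If $N$ is an $\mathcal F_s$-measurable index, then $q_s(\eta^N,\vartheta)=q_s(\eta^n,\vartheta)$ on $\{N=n\}$. This holds because the conditional probabilities agree there for each $\xi$.
3. If $\nu$ is null on $[s,T]$, then $q_s(\eta-\nu,\vartheta)=q_s(\eta,\vartheta)$. By (N), the map $\xi\mapsto\xi-\nu$ permutes the hedges of $\vartheta$. Also $\pm\nu_t\in K_t$, so $\Gamma_s(\eta-\nu,\xi-\nu)=\Gamma_s(\eta,\xi)$.

We prove the following by backward induction on $s$, for all sequences of strategies on $[s,T]$:
$$\sum_{t\ge s}\eta^n_t\to\vartheta\ \text{ a.s.}\qquad\Longrightarrow\qquad q_s(\eta^n,\vartheta)\to1\ \text{ a.s.} \tag{5}$$
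Here $\vartheta\in\mathcal A_s$ by Lemma 7(b). For $s=T$ the only hedge is $\xi_T=\vartheta$, and (5) follows from (4).

Let $s<T$, assume (5) for $s+1$, and put $\ell=\liminf_nq_s(\eta^n,\vartheta)$. By property 3 and Lemma 7(a), we may assume that $\sup_n|\eta^n_s|<\infty$ almost surely. By (F1) and property 2, we may then pass to an $\mathcal F_s$-subsequence along which
$$q_s(\eta^n,\vartheta)\to\ell\qquad\text{and}\qquad\eta^n_s\to x\in\mathcal K_s\qquad\text{a.s.}$$
Along it, $\sum_{t>s}\eta^n_t\to\vartheta-x\in\mathcal A_{s+1}$.

Let $F_n=\{|\eta^n_s-x|\le\delta,\ 2\eta^n_s-x\in K_s\}$. By (4), $1_{F_n}\to1$ almost surely. The trade $x$, followed by any hedge of $\vartheta-x$ on $[s+1,T]$, is a hedge of $\vartheta$. Property 1 at time $s+1$ and monotone convergence therefore give
$$q_s(\eta^n,\vartheta)\ \ge\ 1_{F_n}\,E\big[q_{s+1}\big((\eta^n_t)_{t>s},\,\vartheta-x\big)\,\big|\,\mathcal F_s\big].$$
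The right side tends to $1$ almost surely, by the induction hypothesis and conditional dominated convergence. Hence $\ell=1$, which proves (5).

In particular, $E[q_0(\eta^n,\theta)]\to1$. By property 1 there is a hedge $\xi^n$ of $\theta$ with $P(\Gamma_0(\eta^n,\xi^n))\ge E[q_0(\eta^n,\theta)]-1/n$. ∎

The conclusions of parts (a) and (c) of Theorem 2 depend only on $\mathcal A$. By Lemma 8, we may therefore assume (N) in all three parts.

**Proof of (a) and (b).** Take $X_n$ from Theorem 1(b), with hedges $\eta^n$. Apply Lemma 10 with $\delta=\varepsilon/(2T+2)$, and fix a sufficiently large $n$. We obtain a strategy $\eta$, a martingale $Z$ supporting it, and a hedge $\xi$ of $\theta$, such that
$$\sum_t\eta_t\ge\theta-\tfrac\varepsilon2\mathbf 1,\qquad P\Big(\bigcap_tG_t\Big)>1-\varepsilon,$$
where
$$G_t=\{|\eta_t-\xi_t|\le\delta,\ 2\eta_t-\xi_t\in K_t\}\in\mathcal F_t .$$
On $G_t$, both terms on the right of
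$$0=2Z_t\cdot\eta_t=Z_t\cdot\xi_t+Z_t\cdot(2\eta_t-\xi_t)$$
are nonpositive. Hence
$$Z_t\cdot\xi_t=0\quad\text{on }G_t. \tag{6}$$

For (a), let $\zeta_t=1_{G_t}\xi_t+1_{G_t^c}\eta_t$ and $X=\sum_t\zeta_t$. By (6), $Z$ supports $\zeta$, so $X$ is properly maximal by Lemma 9. We have $X=\theta$ on $\bigcap_tG_t$. Moreover, $|\zeta_t-\eta_t|\le\delta$ for each $t$, so $X\ge\theta-\varepsilon\mathbf 1$.

For (b), let $\tau$ be the first $t$ at which $G_t$ fails, with $\tau=\infty$ if there is none. Then $P(\tau<\infty)<\varepsilon$. By (6), $Z$ supports the strategy $(1_{\{t<\tau\}}\xi_t)_t$, and Lemma 9 applies. ∎

**Proof of (c).** Choose claims $X_n\to\theta$ almost surely, with hedges $\eta^n$ supported by martingales $Z^n$. In general, Theorem 1(b) provides them. In the polyhedral case, use instead the claims constructed in (a) with $\varepsilon=2^{-n}$. These satisfy $P(X_n\ne\theta)<2^{-n}$, so they converge by the Borel–Cantelli lemma.

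Subtracting a null strategy $\nu$ preserves support, because $\pm\nu_t\in\mathcal K_t$ forces $Z^n_t\cdot\nu_t=0$. By Lemma 7(a), we may thus assume that $R_t=\sup_n|\eta^n_t|$ is almost surely finite for each $t$.

Fix $\gamma>0$. Since $\theta\in L^p$, we can choose positive constants $M_0,\dots,M_T$ successively so that
$$E\big[(1+|\theta|+M_0+\dots+M_{t-1})^p\,1_{\{R_t>M_t\}}\big]<\gamma .$$
Let $\rho$ be the first $t$ with $R_t>M_t$, or $\infty$ if there is none. This is a stopping time. Put $Y_n=\sum_{t<\rho}\eta^n_t$. Then $|Y_n|\le\sum_tM_t$, and $Z^n$ supports the stopped strategy. So $Y_n$ is bounded and properly maximal.

On $\{\rho=t\}$ we have $R_t>M_t$ and $|Y_n-\theta|\le|\theta|+M_0+\dots+M_{t-1}$. On $\{\rho=\infty\}$ we have $Y_n=X_n$. Therefore
$$E|Y_n-\theta|^p\le(T+1)\gamma+E\big[|X_n-\theta|^p1_{\{\rho=\infty\}}\big],\qquad P(Y_n\ne X_n)\le(T+1)\gamma .$$
The expectation on the right tends to zero, since its integrand is dominated by $(|\theta|+\sum_tM_t)^p$. Take $\gamma$ small and then $n$ large. ∎

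## 6. Proof of Theorem 3, and continuous time

**Proof of Theorem 3.** Choose $a>0$ such that $v=\theta+a\mathbf 1\succeq\mathbf 1$. Every $W\in\mathcal D$ is nonnegative and satisfies
$$W\cdot v\ge W\cdot\mathbf 1,\qquad E[W\cdot v]\le aE[W\cdot\mathbf 1]<\infty .$$
In particular, $W\cdot\theta$ is integrable. The set
$$\widehat{\mathcal D}=\{(W,W\cdot v):W\in\mathcal D\}\subset L^1(\mathbb R^{d+1}_+)$$
is a convex cone containing a strictly positive element. It is closed, as one sees by passing to almost surely convergent subsequences.

Given $\varepsilon>0$, put $\delta=\varepsilon/(1+a)$. For $(W,w)\in\widehat{\mathcal D}$ define
$$\sigma(W,w)=(1+\delta)E[aW\cdot\mathbf 1-w]=-(1+\delta)E[W\cdot\theta]\ge0,$$
and let $\sigma=\infty$ elsewhere. This is a continuous linear functional restricted to a closed convex cone, so it is sublinear and lower semicontinuous.

Apply Lemma 4 with $m=d+1$ and tolerance $\delta$. We obtain a vector $Y\ge-\delta\mathbf 1$ and a scalar variable $y\ge-\delta$ such that
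$$X=(1+\delta)\theta+Y+yv$$
satisfies $E[W\cdot X]\le0$ for all $W\in\mathcal D$, with equality for some strictly positive $Z\in\mathcal D$.

Put $f=Y+\delta\mathbf 1\ge0$ and $g=y+\delta\ge0$. Then
$$X=\theta+f+gv-\varepsilon\mathbf 1\ \succeq\ \theta+(f+g\mathbf 1)-\varepsilon\mathbf 1\ \succeq\ \theta-\varepsilon\mathbf 1. \tag{7}$$
Hence $X\in\mathcal A(\mathcal D)$. Taking $\varepsilon=1/n$ gives $X_n,Z_n,f_n,g_n$ and proves the first assertion.

Now let $\theta$ be maximal. The set
$$\mathcal B=(\mathcal A(\mathcal D)-\theta)\cap L^\infty=\{U\in L^\infty:E[W\cdot U]\le-E[W\cdot\theta]\text{ for all }W\in\mathcal D\}$$
satisfies the hypotheses of Lemma 6, by dominated convergence and maximality. By (7), it contains $((f_n+g_n\mathbf 1)\wedge\mathbf 1)-\frac1n\mathbf 1$. Thus $f_n\to0$ and $g_n\to0$ in probability. The equality in (7) gives $X_n\to\theta$ in probability, and we pass to a subsequence. ∎

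**The Campi–Schachermayer model.** Consider the setting of [CS]. The filtration on $[0,T]$ satisfies the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F_{T-}=\mathcal F_T$. The bid–ask process is càdlàg, has no jump at $T$, and admits a strictly consistent price process.

Let $S_t$ be the solvency cone, $S_t^*$ its positive dual, and $S=S_T$. A consistent price process is a martingale with $Z_t\in S_t^*\setminus\{0\}$.

The super-replication theorem [CS, Theorem 4.1] states the following for a claim $X$ with $X\succeq-a\mathbf 1$ for some constant $a$. There is an admissible self-financing portfolio $V$ with $V_0=0$ and $V_T\succeq X$ if and only if $E[Z_T\cdot X]\le0$ for every consistent price process $Z$. Call these claims *attainable*.

Take
$$\mathcal D=\{W\in L^1:E[W\mid\mathcal F_t]\in S_t^*\text{ a.s. for every }t\}.$$
This is a closed convex cone. Its strictly positive elements are exactly the terminal values of consistent price processes. If $W^0$ is one of them, then so is $W+\lambda W^0$ for every $W\in\mathcal D$ and $\lambda>0$. Letting $\lambda\downarrow0$ shows that the attainable claims are exactly the elements of $\mathcal A(\mathcal D)$. Theorem 3 gives the following.

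**Corollary 11.** *In the Campi–Schachermayer model, every maximal attainable claim $\theta$ is an almost sure limit of attainable claims $X_n\succeq\theta-\frac1n\mathbf 1$, each of which is priced at zero by a consistent price process.*

## 7. Sharpness of Theorem 2

In Examples 12 and 14, $\Omega$ is countable, every point has positive mass, $T=1$, $\mathcal F_0$ is trivial and $\mathcal F_1=2^\Omega$.

**Example 12 (part (c) fails for $p=\infty$).** Let $\Omega=\{1,2,\dots\}$ and put
$$u=(-2,1,0),\qquad v_n=(1/n,-1/n,-1),$$
$$K_0=\mathbb R_+u-\mathbb R^3_+,\qquad K_1(n)=\mathbb R_+v_n-\mathbb R^3_+ .$$
For $a,b_n\ge0$, the inequality $au+b_nv_n\ge0$ forces $b_n=a=0$. So the only null strategy is zero, and $\mathcal A$ is closed.

The bounded claim $\theta(n)=u+v_n$ is maximal. Indeed, suppose that $\alpha u+\beta_nv_n\ge0$ for all $n$, with $\alpha,\beta_n\ge-1$. Then $2n\alpha\le\beta_n\le n\alpha$. This gives $-1/n\le\alpha\le0$ for all $n$, so $\alpha=0$ and $\beta_n=0$.

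Let $X$ be properly maximal. Being maximal, it has the form $X(n)=au+b_nv_n$ with $a,b_n\ge0$. If all these coefficients were positive, $\operatorname{cone}(\mathcal A-X)$ would contain the claim $n\mapsto-u-2nv_n1_{\{n\le k\}}$ for every $k$. These claims converge to $n\mapsto(0,1,2n)$, contradicting proper maximality.

If some $b_n=0$, the third coordinate of $(X-\theta)(n)$ is $1$. If $a=0$, the first two coordinates of $X-\theta$ sum to $1$. In either case,
$$\|X-\theta\|_\infty\ge\tfrac12 .$$
Thus the uniform bound in Theorems 1 and 2(a) cannot be made two-sided.

The same failure occurs in a bid–ask market with bounded prices. Take cash and two stocks on $\Omega\times\{1,2,3\}$, revealing $n$ at time 1 and the second coordinate $j$ at time 2. At time 2 the stocks trade without friction at prices $3+u^j$ and $3+v_n^j$, which lie in $[1,4]$. At times 0 and 1 all trades go through cash, with bids $1/2$ and asks $5$. There are two exceptions: the ask is $3$ for the first stock at time 0 and for the second stock at time 1.

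A claim is then attainable exactly when its terminal cash value, viewed as an $\mathbb R^3$-valued function of $n$, is attainable in the market above. In particular, the cash claim $\theta^j(n)$ is maximal. Considering perturbations paid in cash shows that the cash value of a properly maximal claim is properly maximal. Since the cash value of a portfolio $x$ has absolute value at most $9|x|$, the claim $\theta^j(n)$ is at uniform distance at least $1/18$ from every properly maximal claim.

**Example 13 (part (a) fails for general cones).** Let $\Omega$ be a single point, let $T=0$, and take
$$\mathcal K_0=\Big\{x\in\mathbb R^3:\ x^3+\sqrt{\max(x^1,0)^2+\max(x^2,0)^2}\le0\Big\}.$$
The claim $\theta=(1,0,-1)$ is maximal. It is not properly maximal, because $(\cos r,\sin r,-1)\in\mathcal K_0$ and
$$r^{-1}\big((\cos r,\sin r,-1)-\theta\big)\to e_2\qquad\text{as }r\downarrow0 .$$
On this space, $P(X\ne\theta)<1$ forces $X=\theta$.

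**Example 14 (the hedge in part (b) cannot be prescribed).** Let $\Omega=\{2,3,\dots\}$ and put
$$u=(-1,1,0),\qquad w=(-1,0,1),\qquad v_n=u+(e_1-w)/n,$$
$$K_0=\mathbb R_+u+\mathbb R_+w-\mathbb R^3_+,\qquad K_1(n)=\mathbb R_+u+\mathbb R_+v_n-\mathbb R^3_+ .$$
Suppose that $aw+b_nv_n+c_nu\ge\kappa u$ for all $n$, where $a,b_n,c_n\ge0$ and $\kappa\in\{0,1\}$. The three coordinates say that $b_n+c_n-\kappa$ and $a-b_n/n$ are nonnegative, with sum at most $b_n/n$. Hence $b_n\le2\kappa$ and $a\le4/n$ for all $n$. It follows that $a=b_n=0$ and $c_n=\kappa$. The case $\kappa=0$ gives (N), and the case $\kappa=1$ shows that $\theta=u$ is maximal.

The claims $n\mapsto w+n(v_n-u)1_{\{n\le k\}}$ lie in $\operatorname{cone}(\mathcal A-\theta)$ and converge to $e_1$. So $\theta$ is not properly maximal. Since $\mathcal F_0$ is trivial, stopping the hedge $(u,0)$ at any $\tau$ with $P(\tau<\infty)<1$ leaves the claim equal to $\theta$. This hedge therefore cannot be used in Theorem 2(b).
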